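\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[One-sided irregularities of distribution]{One-sided irregularities of distribution for balls and smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Beck, every set of $N$ points in the $d$-dimensional torus misses the expected count in some ball by at least $cN^{1/2-1/(2d)}$. The theorem rests on a mean square estimate and does not tell whether that ball has too many points or too few. We show that, up to a factor of $\log N$, both occur. The result holds in every dimension $d\ge2$, and for the homothetic copies of any smooth convex body of positive curvature. It determines the exponent of the minimal one-sided discrepancy for these families. The proof tests a one-sided bound against squares of waves, and shows that the part of such a square that interacts with the discrepancy is a sum of waves of the same kind and of lower frequency. We also obtain a version for infinite sets and a one-sided Koksma--Hlawka inequality.
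\end{abstract}
\maketitle

\section{Introduction}
Let $K\subset\R^d$, $d\ge2$, be a convex body whose boundary is $C^\infty$ and has positive Gaussian curvature everywhere. The main example is the unit ball. Fix a compact interval $I\subset(0,\infty)$ of positive length. For an $N$-point set $Z$ in the torus $\R^d/\Z^d$, viewed as a periodic subset of $\R^d$, the discrepancy function is
\begin{equation}\label{eq:Delta}
\Delta(x,t)=\#\big(Z\cap(x+tK)\big)-Nt^d\vol K,\qquad x\in\R^d,\ t\in I .
\end{equation}
We study the largest excess and the largest deficit,
\[
\Delta^+(Z)=\sup_{x,t}\Delta(x,t),\qquad \Delta^-(Z)=\sup_{x,t}\big(-\Delta(x,t)\big).
\]

The discrepancy of discs goes back to a question of Erd\H os \cite{Erdos}, and bounds of nearly the right order for balls were first proved by Schmidt \cite{Schmidt}. Beck \cite{Beck87a,BeckChen} and Montgomery \cite{Montgomery} showed that the mean square of $\Delta$ is at least $cN^{1-1/d}$; see \cite{BCT} for recent results on convex bodies. Beck also constructed, for every $N\ge2$, a set with
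\begin{equation}\label{eq:upper}
\sup_{x,t}|\Delta(x,t)|\le CN^{\frac12-\frac1{2d}}\sqrt{\log N}
\end{equation}
\cite{Beck87a}, \cite[Ch.~8]{BeckChen}. The lower bounds use the fact that the mean square of $\Delta$ is the energy of $Z$ for a positive definite kernel. On the sphere this is Stolarsky's identity \cite{Stolarsky}, and the corresponding bound appears in \cite{Beck84}.

Such arguments do not see the sign of $\Delta$. Since $\Delta$ has mean zero, averaging the inequality $(\Delta^+-\Delta)(\Delta^-+\Delta)\ge0$ gives $\Delta^+\Delta^-\ge cN^{1-1/d}$. This leaves open the possibility that one factor is small and the other large. For spherical caps or half-spaces the question does not arise, because these families are closed under complements. Balls have no such symmetry. One could try to bound the $L^1$ norm of $\Delta$ from below. The natural way to do so needs $L^p$ estimates of local smoothing type for the wave equation, which are deep already in the plane \cite{GWZ} and are tied to the Kakeya problem in higher dimensions. We use no estimates of that kind.

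Our main result, Theorem~\ref{thm:main}, is that for all $d\ge2$, $N\ge2$, and for each of the two signs,
\begin{equation}\label{eq:main}
c\,\frac{N^{\frac12-\frac1{2d}}}{\log N}\le\min_{|Z|=N}\Delta^\pm(Z)\le C\,N^{\frac12-\frac1{2d}}\sqrt{\log N},
\end{equation}
where the upper bound is \eqref{eq:upper}. This determines the exponent of $N$; the power of the logarithm remains open. We know of no earlier one-sided bound with this exponent for $d\ge3$. (We were unable to consult Beck's paper \cite{Beck87b} on a problem of Erd\H os, and claim no priority for discs in the plane.)

In Sec.~\ref{sec:pos} we turn a one-sided bound into a Cauchy--Schwarz inequality for a pair of test functions $1$ and $v$, where $v$ is a wave. The inequality contains an error term, the correlation of $\Delta$ with $|v|^2$. In Sec.~\ref{sec:adm} we define a class of admissible waves. In Sec.~\ref{sec:res} we show that the error term is a sum of correlations of $\Delta$ with admissible waves of lower frequency. This gives a recursion, which we solve in Sec.~\ref{sec:bounds}.

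Several ingredients are classical. The Cauchy--Schwarz step is the positivity of the Toeplitz form of a nonnegative function. Test functions built from products go back, in discrepancy theory, to Hal\'asz \cite{Halasz}. The fact that three waves interact only when they are nearly parallel underlies the null form estimates of \cite{KM}. The angular decomposition is that of \cite{SSS}, and our admissibility condition is a Carleson condition like those in \cite{Smith,HPR}.

Throughout, $c,C>0$ depend only on $K$ and $I$, and $e(s)=e^{2\pi is}$.

\section{A positivity principle for the discrepancy}\label{sec:pos}
We allow an arbitrary period. Let $Z\subset\R^d$ be a locally finite set invariant under $L\Z^d$, with $N$ points per unit volume, and define $\Delta$ by \eqref{eq:Delta}. No constant will depend on $L$. Write $\E$ for the average over a period and $\hat f(k)=\E[f(x)e(-k\cdot x)]$ for $k\in L^{-1}\Z^d$. The operator $m(D)$ multiplies $\hat f(k)$ by $m(k)$. Put
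\[
\nu(g)=L^{-d}\sum_{z\in Z/L\Z^d}g(z)-N\,\E g=\sum_k\hat\nu(-k)\hat g(k).
\]
Fix a smooth function $w\ge0$ supported in $I$ with $\int w=1$, and let $\langle G\rangle=\int \E[G(\cdot,t)]\,w(t)\,dt$. Then $\langle\Delta\rangle=0$, and
\begin{equation}\label{eq:pair}
\langle\Delta G\rangle=\sum_k\hat\nu(-k)\int w(t)\,t^d\,\hat\chi_K(tk)\,\hat G(k,t)\,dt,\qquad \hat\chi_K(\xi)=\int_Ke(-y\cdot\xi)\,dy .
\end{equation}

\subsection{Waves}
Let $h(\xi)=\max_{y\in K}y\cdot\xi$ be the support function of $K$, and write $\xi^\circ=\xi/|\xi|$. Positivity of the curvature gives
\begin{equation}\label{eq:convex}
h(\zeta)-\nabla h(\xi)\cdot\zeta\ge c\,|\zeta|\,|\xi^\circ-\zeta^\circ|^2\qquad(\xi,\zeta\ne0).
\end{equation}
Indeed, the left side is nonnegative, vanishes only for $\zeta^\circ=\xi^\circ$, and there has a positive definite Hessian in the directions orthogonal to $\xi$.

A symbol of order $\mu$ is a function satisfying $|\partial^\alpha a(\xi)|\le C_\alpha|\xi|^{\mu-|\alpha|}$ for large $|\xi|$. By stationary phase (\cite{Herz}, or \cite[Thm.~1.2.1]{Sogge} together with the divergence theorem), for $|\xi|\ge1$,
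\begin{equation}\label{eq:herz}
\hat\chi_K(\xi)=a(\xi)\,e(-h(\xi))+\overline{a(-\xi)}\,e(h(-\xi)).
\end{equation}
Here $a$ is a symbol of order $-\frac{d+1}2$, and up to a symbol of order $-\frac{d+3}2$ it equals a nowhere vanishing homogeneous function.

To a trigonometric polynomial $\phi$ we associate the \emph{wave}
\[
v_\phi(x,t)=\sum_k\hat\phi(k)\,e\big(k\cdot x+t\,h(k)\big).
\]
By \eqref{eq:pair},
\begin{equation}\label{eq:linear}
\langle\Delta v_\phi\rangle=\sum_k\hat\nu(-k)\,m(k)\,\hat\phi(k),\qquad m(\xi)=\int w(t)\,t^d\,\hat\chi_K(t\xi)\,e(t\,h(\xi))\,dt .
\end{equation}
Since $h(\xi)+h(-\xi)\ge c|\xi|$, the second term of \eqref{eq:herz} contributes a rapidly decreasing function to $m$. Hence there is an integer $i_0\ge1$ with the following properties. On $|\xi|\ge2^{i_0-1}$, formula \eqref{eq:herz} applies to $t\xi$ for all $t\in I$, the function $m$ does not vanish, and $1/m$ is a symbol of order $\frac{d+1}2$.

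Fix a smooth partition of unity
\begin{equation}\label{eq:part}
1=\beta(\xi)+\sum_{i\ge i_0}\sum_{l}\beta_{i,l}(\xi),\qquad\beta_{i,l}(\xi)=\beta_l(2^{-i}\xi).
\end{equation}
Here $\beta$ is real, radial and compactly supported, and $l$ runs over a finite set. Each $\beta_l$ is supported in a ball $B(\xi_l,|\xi_l|/100)$ with $1\le|\xi_l|\le2$.

\subsection{The basic inequality}
Fix a sign $\sigma=\pm1$ and a number $A\ge0$, and put
\[
G_A=(\sigma\Delta-A)_+,\qquad\eta=\langle G_A\rangle .
\]
The main case is $A=\Delta^\sigma(Z)$, in which $\eta=0$. Since $\langle\Delta\rangle=0$,
\begin{equation}\label{eq:L1}
\langle|\Delta|\rangle=2\langle(\sigma\Delta)_+\rangle\le2(A+\eta).
\end{equation}

\begin{lemma}\label{lem:CS}
If $v$ is bounded and $\langle v\rangle=0$, then
\[
|\langle\Delta v\rangle|\le(A+\eta)^{1/2}\Big(A\langle|v|^2\rangle+\eta\|v\|_\infty^2+\big|\langle\Delta|v|^2\rangle\big|\Big)^{1/2}+\eta\|v\|_\infty .
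\]
\end{lemma}
\begin{proof}
The function $F=A-\sigma\Delta+G_A$ is nonnegative, so $|\langle Fv\rangle|^2\le\langle F\rangle\langle F|v|^2\rangle$. It remains to note that $\langle F\rangle=A+\eta$ and $\langle Fv\rangle=-\sigma\langle\Delta v\rangle+\langle G_Av\rangle$.
\end{proof}

\section{Admissible waves}\label{sec:adm}

\subsection{Sectors and plates}
For an integer $i\ge0$ and a unit vector $\omega$, let $T_{i,\omega}$ be the symmetric linear map that multiplies $\omega$ by $2^i$ and multiplies $\omega^\perp$ by $2^{i/2}$. For $T=T_{i,\omega}$ define
\begin{gather*}
W_{i,\omega}(x)=\frac{\det T}{(1+|Tx|)^{2d}},\qquad W^\sharp_{i,\omega}(x)=\frac{\det T}{(1+|Tx|)^{4d}},\\
p_{i,\omega}(\xi)=1+2^i(1-\omega\cdot\xi^\circ)=1+2^{i-1}|\xi^\circ-\omega|^2,\qquad E_\omega(\xi)=h(\xi)-\nabla h(\omega)\cdot\xi .
\end{gather*}
The weights are concentrated on a plate of thickness $2^{-i}$ and width $2^{-i/2}$, and their integrals do not depend on $i,\omega$. The \emph{$T$-derivatives} $\partial_T^\alpha f$ of a function $f$ are the derivatives of $y\mapsto f(Ty)$ at $y=T^{-1}\xi$. If $\|T^{-1}T'\|\le\lambda$, then the $T'$-derivatives of order $n$ are at most $C_n\lambda^n$ times the largest $T$-derivative of that order. A symbol of order $0$ has bounded $T$-derivatives on $|\xi|\ge 2^{i-2}$, within its domain. Let $\Omega_i$ be a maximal $2^{-i/2}$-separated subset of the unit sphere.

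\begin{lemma}\label{lem:geom}
{\rm(a)} If $i'\le i$, then $\|T_{i,\omega}^{-1}T_{i',\omega'}\|\le C\,p_{i',\omega'}(\omega)^{1/2}$.

{\rm(b)} Let $T=T_{i,\omega}$ and $p=p_{i,\omega}$. If $|\xi|\ge2^{i-2}$ and $|\alpha|\ge1$, then $|\partial_T^\alpha p(\xi)|+|\partial_T^\alpha E_\omega(\xi)|\le C_\alpha\,p(\xi)$.

{\rm(c)} $\sum_{\omega\in\Omega_i}p_{i,\omega}(\xi)^{-d}\le C$ for all $\xi\ne0$.
\end{lemma}
\begin{proof}
(a) We have $T_{i',\omega'}=2^{i'/2}\mathrm{Id}+(2^{i'}-2^{i'/2})\,\omega'\omega'^{\,\top}$ and $|T_{i,\omega}^{-1}\omega'|\le2^{-i}+2^{-i/2}|\omega-\omega'|$. So the norm is at most $2+2^{i'/2}|\omega-\omega'|$.

(b) Let $f$ be $1-\omega\cdot\xi^\circ$ or $E_\omega$. It is homogeneous of degree $\mu=0$ or $\mu=1$, respectively, and it vanishes together with its gradient on the ray through $\omega$. Put $\theta=|\xi^\circ-\omega|$. A derivative of order $n_1$ along $\omega$ and of order $n_2$ in $\omega^\perp$ is at most $C|\xi|^{\mu-n_1-n_2}\theta^{(2-n_2)_+}$. Since $n_1+n_2\ge\mu$, the corresponding $T$-derivative is at most
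\[
C\,2^{i\mu}\,2^{-in_2/2}\,\theta^{(2-n_2)_+}\le C\,2^{i(\mu-1)}p(\xi).
\]

(c) At most $Cr^{(d-1)/2}$ vectors $\omega\in\Omega_i$ satisfy $p_{i,\omega}(\xi)\le r$.
\end{proof}

The next lemma is a local form of Plancherel's theorem.

\begin{lemma}\label{lem:mult}
Let $T=T_{i,\omega}$, and let $(W,n)$ be either $(W_{i,\omega},d)$ or $(W^\sharp_{i,\omega},2d)$. Suppose that finitely many smooth functions $m_\tau$ satisfy $\sum_\tau|\partial_T^\alpha m_\tau|^2\le B$ on $\R^d$ for $|\alpha|\le n$. Then for bounded periodic functions $f,f_\tau$ we have, at every point,
\[
\sum_\tau W*|m_\tau(D)f|^2\le CB\;W*|f|^2,\qquad W*\Big|\sum_\tau m_\tau(D)f_\tau\Big|^2\le CB\sum_\tau W*|f_\tau|^2 .
\]
\end{lemma}
\begin{proof}
After an affine change of variables, these are bounds for two operators on $L^2(\R^d,(1+|x|)^{-2n}dx)$. Their adjoints act on $L^2(\R^d,(1+|x|)^{2n}dx)$. The Fourier transform identifies this space with the Sobolev space $H^n$, and there the bounds follow from the Leibniz rule.
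\end{proof}

We shall apply the lemma to multipliers given only on $|\xi|\ge2^{j-1}$, where $j\ge i$, and to functions with spectrum in $|\xi|\ge0.9\cdot2^j$. In that case a smooth radial cutoff at scale $2^j$ is understood. It has bounded $T$-derivatives.

\subsection{The class $\cA_j$}
Put $S=3d$. For $j\ge i_0$ let $\cA_j$ be the set of trigonometric polynomials $\phi$ that satisfy two conditions. First, the spectrum of $\phi$ lies in a ball $B(\xi_0,|\xi_0|/100)$ with $2^j\le|\xi_0|\le2^{j+1}$. Second,
\begin{equation}\label{eq:adm}
W_{i,\omega}*\big|p_{i,\omega}^{-S}(D)\phi\big|^2\le1\quad\text{everywhere, for all }0\le i\le j\text{ and all unit vectors }\omega .
\end{equation}
In words, the part of $\phi$ in any sector has bounded mean square on every plate dual to that sector. We write $\phi\in C\cA_j$ if $\phi/C\in\cA_j$.

\begin{lemma}\label{lem:adm}
{\rm(a)} If $|g|\le1$, then $2^{-j(d+1)/2}(\beta_{j,l}/m)(D)\,g\in C\cA_j$.

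{\rm(b)} If $\phi\in\cA_j$ and $v=v_\phi$, then for $t\in I$
\[
\langle|v|^2\rangle\le C,\qquad\big\|\beta(D)|v(\cdot,t)|^2\big\|_\infty\le C,\qquad\|v(\cdot,t)\|_\infty^2\le C\,2^{jd}.
\]
\end{lemma}
\begin{proof}
(a) For $i\le j$, the multiplier $p_{i,\omega}^{-S}\,2^{-j(d+1)/2}\beta_{j,l}/m$ has bounded $T_{i,\omega}$-derivatives by Lemma~\ref{lem:geom}(b). Apply Lemma~\ref{lem:mult}.

(b) Take $i=0$, so that $T$ is the identity, and let $W=W_{0,\omega}$. The multiplier $e(th)\,p_{0,\omega}^S$ has bounded derivatives on $|\xi|\ge1$. So Lemma~\ref{lem:mult} and \eqref{eq:adm} give $W*|v(\cdot,t)|^2\le C$. Averaging yields the first bound. The second holds because the kernel of $\beta(D)$ is at most $CW$ in modulus. For the third, write $v=\psi_j*v$, where $\psi_j(x)=2^{jd}\psi(2^jx)$ for a fixed Schwartz function $\psi$. Then apply the Cauchy--Schwarz inequality, using $\int|\psi_j|^2/W\le C2^{jd}$.
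\end{proof}

\section{The resonant part of a square}\label{sec:res}
The following proposition is the main step of the proof.

\begin{proposition}\label{prop:res}
For every $\phi\in\cA_j$ there are $q_{i,l}\in C\cA_i$, $i_0\le i\le j-4$, such that
\begin{equation}\label{eq:res}
\langle\Delta|v_\phi|^2\rangle=\big\langle\Delta\cdot\beta(D)|v_\phi|^2\big\rangle+2\operatorname{Re}\sum_{i,l}\langle\Delta\,v_{q_{i,l}}\rangle .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the identity.} The function $G=|v_\phi|^2$ is real, and
\[
\hat G(\zeta,t)=\sum_\xi\hat\phi(\xi)\overline{\hat\phi(\xi-\zeta)}\;e\big(t(h(\xi)-h(\xi-\zeta))\big).
\]
This vanishes unless $|\zeta|\le2^j/25$, so only the terms of \eqref{eq:part} with $i\le j-4$ matter. Substitute \eqref{eq:herz} into \eqref{eq:pair} for $(1-\beta)(D)G$. The change $\zeta\mapsto-\zeta$ shows that the two terms of \eqref{eq:herz} give complex conjugate contributions. Comparing with \eqref{eq:linear}, we obtain \eqref{eq:res} with $q=q_{i,l}$ defined by
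\[
\hat q(\zeta)=\sum_\xi s(\xi,\zeta)\,\hat\phi(\xi)\overline{\hat\phi(\xi-\zeta)},\qquad s(\xi,\zeta)=\beta_{i,l}(\zeta)\int\frac{w(t)\,t^d\,a(t\zeta)}{m(\zeta)}\,e\big(t\,\Phi(\xi,\zeta)\big)\,dt,
\]
where
\[
\Phi(\xi,\zeta)=h(\xi)-h(\xi-\zeta)-h(\zeta).
\]
The spectrum of $q$ lies in a ball of the required form. It remains to check \eqref{eq:adm} for $q$, up to a constant.

\smallskip
\emph{Step 2: a pointwise bound in one sector.} Let $(\gamma_\omega)_{\omega\in\Omega_i}$ be the standard homogeneous partition of unity \cite[Ch.~IX, \S4.4]{Stein}. The function $\gamma_\omega$ is supported where $|\zeta^\circ-\omega|\le2\cdot2^{-i/2}$, and it has bounded $T_{i,\omega}$-derivatives for $|\zeta|\asymp2^i$. Put
\[
q_\omega=\gamma_\omega(D)q,\qquad f_\omega=p_{i,\omega}^{-S}(D)\phi .
\]
We claim that
\begin{equation}\label{eq:point}
|q_\omega|\le C\,W^\sharp_{i,\omega}*|f_\omega|^2 .
\end{equation}

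Write $T=T_{i,\omega}$ and $p=p_{i,\omega}$. Let $|\xi|\ge2^{j-1}$, and let $\zeta$ lie in the support of $\gamma_\omega\beta_{i,l}$. Then $|T^{-1}\zeta|\le C$, $p(\zeta)\le C$, and $|\xi-u\zeta|\ge2^{j-2}$ for $0\le u\le1$. By Lemma~\ref{lem:geom}(b), $\log p$ has bounded first $T$-derivatives on this segment, so $p(\xi-u\zeta)\asymp p(\xi)$. From \eqref{eq:convex},
\[
-\Phi=\int_0^1\big(h(\zeta)-\nabla h(\xi-u\zeta)\cdot\zeta\big)\,du\ge c\,2^i\int_0^1\big|(\xi-u\zeta)^\circ-\zeta^\circ\big|^2du\ge c\,p(\xi)-C .
\]
Hence $1+|\Phi|\ge c\,p(\xi)$. Moreover $\Phi=E_\omega(\xi)-E_\omega(\xi-\zeta)-E_\omega(\zeta)$. By Lemma~\ref{lem:geom}(b), all $T$-derivatives of $\Phi$ of positive order, in $\xi$ and $\zeta$ jointly, are $O(p(\xi))$.

The integral in the definition of $s$ is a Schwartz function of $\Phi$, and a symbol of order $0$ in the remaining variable $\zeta$. By the chain rule, each $T$-derivative of $\gamma_\omega s$ is therefore $O(p(\xi)^{-n})$ for every $n$. It follows that all $T$-derivatives of
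\[
\tilde s(\xi,\zeta)=\gamma_\omega(\zeta)\,s(\xi,\zeta)\,p(\xi)^S\,p(\xi-\zeta)^S
\]
are bounded.

We now separate variables as in \cite{CM}. As a function of $T^{-1}\zeta$, the function $\tilde s$ is supported in a fixed ball. Let $\kappa$ be a smooth cutoff equal to $1$ on that ball and supported inside a cube of side $b$. Expanding in a Fourier series on the cube, we get
\[
\tilde s(\xi,\zeta)=\kappa(T^{-1}\zeta)\sum_{y\in b^{-1}\Z^d}c_y(\xi)\,e(y\cdot T^{-1}\zeta).
\]
Every $T$-derivative of $c_y$ decreases faster than any power of $1+|y|$. Thus
\[
q_\omega=\sum_y k_y*\big((c_y(D)f_\omega)\,\overline{f_\omega}\big),\qquad\hat k_y(\zeta)=\kappa(T^{-1}\zeta)\,e(y\cdot T^{-1}\zeta),
\]
and $|k_y|\le C(1+|y|)^{4d}\,W^\sharp_{i,\omega}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:mult} now give \eqref{eq:point}.

Since $W^\sharp_{i,\omega}\le W_{i,\omega}$, the right side of \eqref{eq:point} is bounded, by \eqref{eq:adm}. Therefore we also have
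\begin{equation}\label{eq:square}
|q_\omega|^2\le C\,W^\sharp_{i,\omega}*|f_\omega|^2 .
\end{equation}

\smallskip
\emph{Step 3: summation over the sectors.} Fix $i'\le i$ and a unit vector $\omega'$, and let $T',W',p'$ be the objects attached to $(i',\omega')$. We must show that $W'*|p'^{-S}(D)q|^2\le C$.

Split $\Omega_i$ into groups $\Gamma(\omega'')$, $\omega''\in\Omega_{i'}$, so that $|\omega-\omega''|\le2^{-i'/2}$ for $\omega\in\Gamma(\omega'')$. Fix $\omega''$, and let $T'',W'',p''$ be attached to $(i',\omega'')$. Put $\Gamma=\Gamma(\omega'')$ and $r=p'(\omega'')=p''(\omega')$. For $\omega\in\Gamma$, Lemma~\ref{lem:geom}(a) gives
\begin{equation}\label{eq:norms}
\|T_{i,\omega}^{-1}T'\|\le Cr^{1/2},\qquad\|T'^{-1}T''\|\le Cr^{1/2},\qquad\|T_{i,\omega}^{-1}T''\|\le C .
\end{equation}

Choose cutoffs $\tilde\gamma_\omega$ that equal $1$ on the spectrum of $q_\omega$ and have bounded $T_{i,\omega}$-derivatives. We take them supported where $2^{i-1}\le|\zeta|\le2^{i+2}$ and $|\zeta^\circ-\omega|\le C2^{-i/2}$. Their supports have bounded overlap, and $p'\asymp r$ on them. By \eqref{eq:norms}, Lemma~\ref{lem:mult} applies to the multipliers $p'^{-S}\tilde\gamma_\omega$ with $B=Cr^{d-2S}$. Together with \eqref{eq:square}, this gives
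\begin{equation}\label{eq:group}
W'*\Big|p'^{-S}(D)\sum_{\omega\in\Gamma}q_\omega\Big|^2\le Cr^{d-2S}\sum_{\omega\in\Gamma}W'*W^\sharp_{i,\omega}*|f_\omega|^2 .
\end{equation}
We have $W'(x-y)\le W'(x)(1+|T'y|)^{2d}$. The maps are symmetric, so \eqref{eq:norms} yields $|T'y|\le Cr^{1/2}|T_{i,\omega}y|$ and $|T''x|\le Cr^{1/2}|T'x|$. Hence
\begin{equation}\label{eq:weights}
W'*W^\sharp_{i,\omega}\le Cr^d\,W'\le Cr^{2d}\,W''.
\end{equation}

Next we show that
\begin{equation}\label{eq:bessel}
\sum_{\omega\in\Gamma}W''*|f_\omega|^2\le C\,W''*|p''^{-S}(D)\phi|^2\le C .
\end{equation}
The second inequality is \eqref{eq:adm}. For the first we apply Lemma~\ref{lem:mult} to the multipliers $m_\omega=(p''/p_{i,\omega})^S$. By Lemma~\ref{lem:geom}(b) and \eqref{eq:norms}, their $T''$-derivatives are $O(m_\omega)$. So it suffices to bound $\sum_{\omega\in\Gamma}m_\omega(\xi)^2$. If $|\xi^\circ-\omega''|\le2\cdot2^{-i'/2}$, then $p''(\xi)\le3$, and the bound follows from Lemma~\ref{lem:geom}(c). Otherwise $|\xi^\circ-\omega|\ge\frac12|\xi^\circ-\omega''|$ for all $\omega\in\Gamma$, and so $p_{i,\omega}(\xi)\ge2^{i-i'-3}p''(\xi)$. The sum is again bounded, because $|\Gamma|\le C2^{(i-i')(d-1)/2}$. This proves \eqref{eq:bessel}.

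By \eqref{eq:weights} and \eqref{eq:bessel}, the left side of \eqref{eq:group} is at most $Cr^{3d-2S}=Cr^{-3d}$. Minkowski's inequality and Lemma~\ref{lem:geom}(c) finally give
\[
\big(W'*|p'^{-S}(D)q|^2\big)^{1/2}\le C\sum_{\omega''\in\Omega_{i'}}p_{i',\omega''}(\omega')^{-3d/2}\le C.\qedhere
\]
\end{proof}

\section{Bounds on the one-sided discrepancy}\label{sec:bounds}
Recall that $\sigma=\pm1$ and $A\ge0$ are arbitrary, and that $\eta=\langle(\sigma\Delta-A)_+\rangle$.

\begin{proposition}\label{prop:LP}
Let $n\ge i_0$ and $A_n=A+2^{nd}\eta$. For every periodic $g$ with $|g|\le1$,
\[
|\nu(\beta(D)g)|\le CA_n,\qquad|\nu(\beta_{j,l}(D)g)|\le C\,j\,2^{j(d+1)/2}A_n\quad(i_0\le j\le n).
\]
\end{proposition}
\begin{proof}
The function $M(\xi)=\int w(t)\,t^{2d}|\hat\chi_K(t\xi)|^2dt$ is smooth. It is positive everywhere, since $t\mapsto\hat\chi_K(t\xi)$ is entire and does not vanish at $t=0$. Define $G$ by
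\[
\hat G(k,t)=t^d\,\overline{\hat\chi_K(tk)}\,\beta(k)\,\hat g(k)/M(k).
\]
The multiplier applied to $g$ is smooth and compactly supported, so $|G|\le C$ for $t\in I$. By \eqref{eq:pair} we have $\nu(\beta(D)g)=\langle\Delta G\rangle$, and the first bound follows from \eqref{eq:L1}.

Now let $X_j=\sup_{\phi\in\cA_j}|\langle\Delta v_\phi\rangle|$. For $\phi\in\cA_j$, Proposition~\ref{prop:res}, Lemma~\ref{lem:adm}(b) and \eqref{eq:L1} give
\[
\big|\langle\Delta|v_\phi|^2\rangle\big|\le C\Big(A+\eta+\sum_{i_0\le i<j}X_i\Big).
\]
Since $\langle v_\phi\rangle=0$, we may substitute this into Lemma~\ref{lem:CS}. Using Lemma~\ref{lem:adm}(b) again, we obtain
\begin{equation}\label{eq:rec}
X_j^2\le C_1A_n\Big(A_n+\sum_{i_0\le i<j}X_i\Big),\qquad i_0\le j\le n,
\end{equation}
with a constant $C_1\ge1$. We deduce by induction that $X_j\le2C_1jA_n$. Indeed, if this holds for all smaller indices, then the right side of \eqref{eq:rec} is at most $C_1(1+C_1j^2)A_n^2\le(2C_1jA_n)^2$.

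Finally, by \eqref{eq:linear}, $\nu(\beta_{j,l}(D)g)=2^{j(d+1)/2}\langle\Delta v_\phi\rangle$, where $\phi\in C\cA_j$ is the function in Lemma~\ref{lem:adm}(a).
\end{proof}

We can now prove the lower bound in \eqref{eq:main}, in a slightly stronger form.

\begin{theorem}[{\sc One-sided discrepancy}]\label{thm:main}
There is a constant $c=c(K,I)>0$ with the following property. Let $Z\subset\R^d$ be invariant under $L\Z^d$ for some $L>0$, with $N\ge2$ points per unit volume, and put
\[
A_*=c\,\frac{N^{\frac12-\frac1{2d}}}{\log N}.
\]
Then $\langle(\sigma\Delta-A_*)_+\rangle\ge cA_*/N$ for both $\sigma=1$ and $\sigma=-1$. In particular, $\Delta^+(Z)>A_*$ and $\Delta^-(Z)>A_*$.
\end{theorem}
\begin{proof}
Choose $\delta$ so that a ball of radius $\delta$ has volume $1/(4N)$. Let $U$ be the set of points at distance more than $\delta$ from $Z$, so that $\E\chi_U\ge3/4$. Fix a real Schwartz function $\psi$ with $\int\psi=1$ whose Fourier transform is supported in the unit ball. Let $n\ge i_0$ be the least integer for which $\int_{|y|>2^n\delta}|\psi|\le1/4$. Then $2^n\asymp N^{1/d}$ and $n\le C\log N$.

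Put $g=\chi_U*\psi_n$, where $\psi_n(x)=2^{nd}\psi(2^nx)$. Then $|g|\le C$, $\E g\ge3/4$, and $|g|\le1/4$ on $Z$. Therefore $\nu(g)\le-N/2$. The spectrum of $g$ lies in $|k|\le2^n$, so \eqref{eq:part} and Proposition~\ref{prop:LP} give, for every $A\ge0$,
\[
\frac N2\le CA_n\Big(1+\sum_{j=i_0}^nj\,2^{j(d+1)/2}\Big)\le C\,N^{\frac12+\frac1{2d}}(\log N)\,(A+N\eta).
\]
If $c$ is small enough, it follows that $A+N\eta\ge2A_*$. Taking $A=A_*$ gives $\eta\ge A_*/N$, which proves the theorem.
\end{proof}

Erd\H os's question was stated for infinite sets. Say that $Z\subset\R^d$ has density $1$ if $\#(Z\cap Q_L)/L^d\to1$ as $L\to\infty$, where $Q_L=[-L/2,L/2)^d$.

\begin{corollary}
Let $Z\subset\R^d$ have density $1$. For every $R\ge2$ and each $\sigma=\pm1$,
\[
\sup_{x\in\R^d,\ R\le t\le2R}\ \sigma\Big(\#\big(Z\cap(x+tK)\big)-t^d\vol K\Big)\ge c\,\frac{R^{(d-1)/2}}{\log R}.
\]
\end{corollary}
\begin{proof}
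Take $I=[1,2]$ and replace $Z$ with $Z/R$, which has density $N=R^d$. Suppose that the supremum is less than $A_*(N)$. Extend $Z\cap Q_L$ periodically. The resulting set has $N_L$ points per unit volume, and $N_L\to N$ as $L\to\infty$. Let $\Delta_L$ be its discrepancy function, and let $\rho=2\max_{y\in K}|y|+1$.

For $x\in Q_{L-2\rho}$, the counts in $x+tK$ are unchanged. So $\sigma\Delta_L(x,t)\le A_*(N_L)$ for such $x$ once $L$ is large. The remaining $x\in Q_L$ contribute $o(1)$ to $\langle|\Delta_L|\rangle$, because $Q_L\setminus Q_{L-4\rho}$ has volume $o(L^d)$ and contains $o(L^d)$ points. Thus $\langle(\sigma\Delta_L-A_*(N_L))_+\rangle\to0$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\section{Extensions and open questions}

\subsection{A one-sided Koksma--Hlawka inequality}
Proposition~\ref{prop:LP} shows that either of the one-sided discrepancies controls the error of numerical integration.

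\begin{theorem}
Let $s>(d+1)/2$, and let $Z$ be an $N$-point subset of $\R^d/\Z^d$. For every $f$ in the H\"older space $C^s(\R^d/\Z^d)$,
\[
\Big|\sum_{z\in Z}f(z)-N\int f\Big|\le C_s\,\|f\|_{C^s}\,\min\big(\Delta^+(Z),\Delta^-(Z)\big).
\]
\end{theorem}
\begin{proof}
Take $A=\Delta^\sigma(Z)$, so that $\eta=0$. We have $\beta_{j,l}(D)f=\beta_{j,l}(D)f_j$, where $f_j$ is a Littlewood--Paley piece of $f$ with $\|f_j\|_\infty\le C_s2^{-js}\|f\|_{C^s}$. Apply Proposition~\ref{prop:LP} and sum over $j$ and $l$.
\end{proof}

\subsection{Other related problems}
The factor $\log N$ in Theorem~\ref{thm:main} comes from the sum over scales in \eqref{eq:rec}. We have not been able to remove it, so our one-sided bound falls short of Beck's two-sided bound by this factor. We do not know whether $\Delta^+$ or $\Delta^-$ can be $o(N^{1/2-1/(2d)})$ for $d\ge3$.

When rotations are allowed, Beck's two-sided bound holds for every convex body \cite{Beck87a}. Our proof uses the curvature twice, in \eqref{eq:convex} and in \eqref{eq:herz}. It would be of interest to decide whether the one-sided exponent equals $\frac12-\frac1{2d}$ for the similar copies of an arbitrary convex body.

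\begin{thebibliography}{99}
\bibitem{Beck84} J. Beck, Sums of distances between points on a sphere---an application of the theory of irregularities of distribution to discrete geometry, \emph{Mathematika} 31 (1984), 33--41.
\bibitem{Beck87a} J. Beck, Irregularities of distribution. I, \emph{Acta Math.} 159 (1987), 1--49.
\bibitem{Beck87b} J. Beck, On a problem of Erd\H os in the theory of irregularities of distribution, \emph{Math. Ann.} 277 (1987), 233--247.
\bibitem{BeckChen} J. Beck and W. W. L. Chen, \emph{Irregularities of Distribution}, Cambridge Univ. Press, 1987.
\bibitem{BCT} L. Brandolini, L. Colzani and G. Travaglini, Irregularities of distribution and Fourier transforms of multi-dimensional convex bodies, arXiv:2503.00973.
\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.
\bibitem{Erdos} P. Erd\H os, Problems and results on diophantine approximations, \emph{Compositio Math.} 16 (1964), 52--65.
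\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, A sharp square function estimate for the cone in $\R^3$, \emph{Ann. of Math.} 192 (2020), 551--581.
\bibitem{Halasz} G. Hal\'asz, On Roth's method in the theory of irregularities of point distributions, in \emph{Recent Progress in Analytic Number Theory}, vol.~2, Academic Press, 1981, 79--94.
\bibitem{HPR} A. Hassell, P. Portal and J. Rozendaal, Off-singularity bounds and Hardy spaces for Fourier integral operators, \emph{Trans. Amer. Math. Soc.} 373 (2020), 5773--5832.
\bibitem{Herz} C. S. Herz, Fourier transforms related to convex sets, \emph{Ann. of Math.} 75 (1962), 81--92.
\bibitem{KM} S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, \emph{Comm. Pure Appl. Math.} 46 (1993), 1221--1268.
\bibitem{Montgomery} H. L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
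\bibitem{Schmidt} W. M. Schmidt, Irregularities of distribution. IV, \emph{Invent. Math.} 7 (1969), 55--82.
\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, Regularity properties of Fourier integral operators, \emph{Ann. of Math.} 134 (1991), 231--251.
\bibitem{Smith} H. F. Smith, A Hardy space for Fourier integral operators, \emph{J. Geom. Anal.} 8 (1998), 629--653.
\bibitem{Sogge} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge Univ. Press, 1993.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.
\bibitem{Stolarsky} K. B. Stolarsky, Sums of distances between points on a sphere. II, \emph{Proc. Amer. Math. Soc.} 41 (1973), 575--582.
\end{thebibliography}
\end{document}
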